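\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\IF}{\mathbb F}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\midd}{\mathrm{mid}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\res}{res}

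\begin{document}

\title{Positive relations among projective and fibered twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a product of right-handed twists on a Liouville manifold can be isotopic to the identity with compact support.
For twists along Lagrangian spheres and projective spaces this never happens, which answers a question of Torricelli.
More generally, a fibered twist can occur in such a relation only if the domain it surrounds has vanishing symplectic cohomology.
For the proof, we attach to every twist a class in fixed point Floer cohomology which acts invertibly away from the twist. A relation would make this class invertible everywhere.
\end{abstract}

\tableofcontents

\section{Introduction}

Dehn twists along Lagrangian spheres are the basic examples of symplectic mapping classes.
On closed manifolds they satisfy many \emph{positive relations}, in which a product of right-handed twists is isotopic to the identity: every Lefschetz fibration over the sphere provides one.
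On a Liouville manifold there are no such relations, by a theorem of K. Barth, H. Geiges and K. Zehmisch \cite[Thm.\ 1.4]{BGZ}.

P. Seidel \cite{Sei00} extended the construction of the Dehn twist to Lagrangian projective spaces.
These \emph{projective twists} are harder to detect. In the complex case they are even smoothly isotopic to the identity.
B.C. Torricelli asked whether they can satisfy a positive relation on a Liouville manifold \cite[Questions 1(b)]{Tor}.

She ruled this out for real projective spaces, provided that a single class in the mod~$2$ cohomology of the ambient manifold restricts to a generator on each of them. In that case the relation lifts to one among Dehn twists on a double cover.
She also points out two obstacles in the complex case \cite[\S 1.2, \S 1.3.2]{Tor}. The analogous lift destroys the compact support of the isotopy. And the fibration whose monodromy is the given product is no longer exact, so that holomorphic sections may bubble.

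We answer the question without further assumptions.

\begin{theoremalpha}[Corollary \ref{cor:projective}]\label{main:projective}
Let $M$ be a Liouville manifold. Let $\tau_1,\ldots,\tau_m$, with $m\ge1$, be right-handed twists along Lagrangian spheres or real, complex, quaternionic or octonionic projective spaces in $M$.
Then $\tau_1\cdots\tau_m$ has infinite order in $\pi_0\Symp_c(M)$.
\end{theoremalpha}

The Lagrangians may be of different types and may intersect in any way. Nothing is assumed about $c_1(M)$.

Projective twists are special \emph{fibered twists}. Such a twist is attached to any Liouville subdomain $W\subset M$ whose Reeb flow is a free circle action. We call $W$ the \emph{domain} of the twist; for a Dehn twist or a projective twist it is a disc cotangent bundle.
Fibered twists can be trivial, for example when $W$ is a ball. Symplectic cohomology limits this phenomenon.

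\begin{theoremalpha}[Theorem \ref{thm:main}]\label{main:fibered}
Let $\tau_1,\ldots,\tau_m$ be right-handed fibered twists or Dehn twists on a Liouville manifold $M$, with domains $W_1,\ldots,W_m$.
If $\tau_1\cdots\tau_m$ is trivial in $\pi_0\Symp_c(M)$, then $SH(W_i;\mathbb Z/2)=0$ for every $i$.
\end{theoremalpha}

Torricelli also asked whether a positive product has to move some Lagrangian submanifold. For Dehn twists, she showed that it moves any conical disc which meets one of the spheres transversely in a single point, and left the existence of a suitable Lagrangian open \cite[\S 1.3.2]{Tor}.
We settle this for Weinstein manifolds.

\begin{theoremalpha}[Theorem \ref{thm:discs}, Corollary \ref{cor:cocore}]\label{main:discs}
In the situation of Theorem \ref{main:projective}, let $T\subset M$ be a conical Lagrangian disc which has non-zero Floer cohomology with one of the spheres or projective spaces.
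Then $\tau_1\cdots\tau_m(T)$ is not Lagrangian isotopic to $T$ with compact support.
If $M$ is Weinstein, this applies to at least one of its cocores.
\end{theoremalpha}

All three results come from one construction. Enlarge $M$ so that it contains a Lagrangian sphere $L$ away from the twists. We find, for each twist $\tau$, a class in $HF(\tau)$ which acts invertibly on $L$.
Given a relation, the product of these classes lies in ordinary cohomology. That is a local ring, so the product is a unit. Restricting to $W_i$ then produces a nilpotent element of $SH(W_i)$ with a one-sided inverse.
All holomorphic curves in the argument live in exact manifolds.

\subsection*{Related work}
The powers of a single fibered twist, on the completion of its own domain, were studied by R. Chiang, F. Ding and O. van Koert \cite{CDvK} and by I. Uljarevi\'c \cite{Ulj}. We use the observation of \cite{Ulj} that such a twist shifts the slope in Floer cohomology.
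In this special case, Theorem \ref{main:fibered} follows from the vanishing theorem of D. Cant, J. Hedicke and E. Kilgore \cite{CHK}, of which our Proposition \ref{prop:vanishing} can be seen as an algebraic version.

For Dehn twists, a distinguished class in fixed point Floer cohomology goes back to Seidel \cite{Sei08}. Related morphisms appear in the exact triangles of K. Wehrheim and C. Woodward \cite{WW} and of C.Y. Mak and W. Wu \cite{MW}, which we do not use. The class in Lemma \ref{lem:lift} is analogous to the Borman--Sheridan class; see \cite{Ton}.

Finally, our strategy has a model on surfaces. There, positive relations are excluded by the right-veering monoid of K. Honda, W. Kazez and G. Mati\'c \cite{HKM}, which J. Baldwin, Y. Ni and S. Sivek \cite{BNS} studied by means of Floer homology.

\subsection*{Conventions}
Liouville domains are connected and of dimension $2n\ge4$. A \emph{Liouville manifold} is the completion $\widehat W$ of a Liouville domain $W$. We write $\lambda$ for the Liouville form and $\omega=d\lambda$.

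We write $r$ for the radial coordinate, with $\partial W=\{r=1\}$, and $W_s$ for the subdomain bounded by $\{r=s\}$. The Reeb flow is $R^t$. Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$, and their flows are denoted by $\psi_H^t$. Thus a function $h(r)$ generates the flow $R^{th'(r)}$. A Hamiltonian has \emph{slope} $a$ if it equals $ar+\mathrm{const}$ at infinity.

The group of compactly supported symplectomorphisms is $\Symp_c$, and isotopies in it are supported in a fixed compact set.
All cohomology has coefficients in $\IF=\mathbb Z/2$. Floer groups are ungraded unless we say otherwise.

\section{Meet the twists and their Floer groups}

\begin{definition}
A \emph{Zoll domain} is a Liouville domain $(W,\lambda_W)$ all of whose Reeb orbits are closed with the same minimal period.
A Zoll domain \emph{in} a Liouville manifold $M$ is one which is embedded with codimension zero, in such a way that $\lambda|_W-\lambda_W$ is exact.
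\end{definition}

When working with one such domain, we add to $\lambda$ the differential of a function supported near $W$, so that $\lambda=\lambda_W$ on $W$. We also rescale, so that the period is $1$. Neither change affects the groups $HF(f)$ below.

Fix a smooth function $\theta(r)$ with $\theta=1$ for $r\le\frac14$, $\theta=0$ for $r\ge\frac12$, and $\theta'<0$ in between.

\begin{definition}
Let $W$ be a Zoll domain in $M$. The \emph{fibered twist} $\sigma_W$ is given by
\[
\sigma_W(r,y)=(r,R^{\theta(r)}y)\qquad\text{on }(0,1]\times\partial W
\]
and by the identity elsewhere.

If $W$ is a Weinstein neighbourhood of a Lagrangian $\IR\IP^n$, $\mathbb C\IP^{n/2}$, $\mathbb H\IP^{n/4}$ or $\mathbb O\IP^2$, taken as a disc bundle for the standard metric, then $\sigma_W$ is called a \emph{projective twist}.

If $W$ is such a neighbourhood of a Lagrangian sphere, then $R^{1/2}$ extends to the antipodal involution of $W$. The \emph{Dehn twist} is given by this involution on $W_{1/4}$, by $(r,y)\mapsto(r,R^{\theta(r)/2}y)$ on the rest of $W$, and by the identity outside $W$. Its square is $\sigma_W$.
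\end{definition}

By a \emph{twist} we mean a fibered twist or a Dehn twist. These are the right-handed twists. The usual other choices of cut-off function give Hamiltonian isotopic maps. The Weinstein neighbourhood, and with it the parametrisation of the Lagrangian, is arbitrary. It is automatically exact, as its first real cohomology vanishes.

Let $\cG(M)\subset\Symp_c(M)$ be the subgroup of all $f$ such that $f^*\lambda-\lambda=dS_f$ for a compactly supported function $S_f$.
Let $\tau$ be a twist, and write $\vartheta=\theta$ or $\vartheta=\theta/2$ for its angle function. Then $\tau\in\cG(M)$, with $S_\tau=-\int_r^1s\,\vartheta'(s)\,ds$. In particular,
\begin{equation}\label{eq:gap}
S_\tau=0\ \text{ outside }W_{1/2},\qquad S_\tau=c\ \text{ on }W_{1/4},\qquad\text{for a constant }c>0.
\end{equation}

The following lemma is well known.

\begin{lemma}\label{lem:hamiltonian}
If $f\in\cG(M)$ is trivial in $\pi_0\Symp_c(M)$, then it is the time-one map of a compactly supported Hamiltonian.
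\end{lemma}

\begin{proof}
Let $f_t$ be an isotopy from $\id$ to $f$, and put $\beta_t=f_t^*\lambda-\lambda$. Let $\chi_t$ be the time-one map of the vector field $Y_t$ defined by $\omega(Y_t,\cdot)=-\beta_t$.
Cartan's formula gives $\chi_t^*\beta_t=\beta_t$ and $\chi_t^*\lambda=\lambda-\beta_t+dT_t$, with $T_t$ compactly supported.
Hence $f_t\chi_t$ is a path in $\cG(M)$, that is, a compactly supported Hamiltonian isotopy. It starts at $\id$ and ends at $f\chi_1$. Finally, $\chi_1$ is generated by the Hamiltonian $S_f$.
\end{proof}

We now recall fixed point Floer cohomology. Let $X$ be a Liouville manifold and $f\in\cG(X)$. Let $a\neq0$ be such that $|a|$ is not a Reeb period at infinity.
Choose a generic Hamiltonian $P_t$ of slope $a$ with $P_{t+1}\circ f=P_t$. The Floer complex is generated by the trajectories $x\colon\IR\to X$ of $X_{P_t}$ with $x(t+1)=f(x(t))$. Its differential counts Floer cylinders with the same twisted periodicity, and increases the action
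\[
\cA(x)=-\int_0^1x^*\lambda+\int_0^1P_t(x(t))\,dt+S_f(x(0)).
\]
The cohomology is denoted by $HF(f,a)$. We abbreviate $HF(f)=HF(f,\eps)$ for small $\eps>0$, and add $X$ as a subscript where necessary.

The next proposition collects the standard structure of these groups; see \cite{Sei01,Sei08,Ulj}, and \cite{Rit} for the operations in the Hamiltonian case. We regard $HF(N,N')$ as the space of morphisms from a closed exact Lagrangian $N$ to another one $N'$. Recall that $HF(N,N)\cong H^*(N)$ as rings.

\begin{proposition}\label{prop:package}
Let $f,g\in\cG(X)$.
\begin{enumerate}
\item For $a\le b$ there are continuation maps $HF(f,a)\to HF(f,b)$. They are isomorphisms if all slopes in $[a,b]$ are allowed. They are compatible with associative products $HF(f,a)\otimes HF(g,b)\to HF(fg,a+b)$.
\item There is a ring isomorphism $HF(\id)\cong H^*(X)$, under which the continuation map from $HF(\id,-\eps)$ becomes $H^*_c(X)\to H^*(X)$. The direct limit of the groups $HF(\id,a)$ is the ring $SH(X)$, and $H^*(X)\to SH(X)$ is unital.
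\item A compactly supported Hamiltonian isotopy from $f$ to $g$ induces an isomorphism $HF(f)\cong HF(g)$. If $h$ is an autonomous Hamiltonian of slope $1$ and $f=\psi_h^{-1}$, then the substitution $x(t)\mapsto\psi_h^{jt}(x(t))$ gives isomorphisms
\[
HF(f^j,a)\cong HF(\id,a+j),\qquad j\in\mathbb Z,
\]
which are compatible with products.
\item A class $x\in HF(f,a)$ determines, linearly, a morphism $x_N\in HF(N,fN)$ for every closed exact Lagrangian $N$. For $y\in HF(g,b)$ and $u\in HF(N,N')$ we have
\[
(xy)_N=f(y_N)\circ x_N\qquad\text{and}\qquad x_{N'}\circ u=f(u)\circ x_N .
\]
The morphism $x_N$ is preserved by continuation maps, and by the isomorphisms in \textup{(3)} if the Hamiltonian vanishes near $N$. For $x\in H^*(X)$, it is the restriction of $x$ to $N$.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:model}
Let $W$ be a Zoll domain. Let $h=h(r)$ be the function on $\widehat W$ with $h'=1-\theta$ which vanishes on $W_{1/4}$. Then $\sigma_W=\psi_h^{-1}$, so that
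\[
HF_{\widehat W}(\sigma_W^j)\cong HF_{\widehat W}(\id,j+\eps).
\]
\end{example}

\section{From twists to Floer classes}

\subsection{Introducing positive maps}

Let $N\subset X$ be a closed connected exact Lagrangian, and suppose that $f\in\cG(X)$ is the identity near $N$. For $x\in HF(f)$, we denote by
\[
\rho_N(x)\in H^0(N)=\IF
\]
the degree zero part of $x_N\in H^*(N)$. Thus $x_N$ is invertible if $\rho_N(x)=1$, and nilpotent otherwise.

On the chain level, $\rho_N$ counts Floer half-cylinders which are asymptotic to a generator $x$, have boundary on $N$, and send a marked boundary point to a given point of $N$. As $N$ is exact, the energy of such a half-cylinder is
\begin{equation}\label{eq:energy}
S_f|_N-\cA(x),
\end{equation}
up to an error which tends to zero with the Hamiltonian $P$.

For the rest of this section, fix a closed connected exact Lagrangian $L\subset X$.

\begin{definition}
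A map $f\in\cG(X)$ is \emph{positive} if it is the identity near $L$ and there is a class $x\in HF(f)$ with $\rho_L(x)=1$.
\end{definition}

\begin{lemma}\label{lem:monoid}
We have $\rho_L(xy)=\rho_L(x)\rho_L(y)$. Hence products of positive maps are positive. Positivity is preserved by Hamiltonian isotopies with compact support in $X\setminus L$.
\end{lemma}

\begin{proof}
This follows from Proposition \ref{prop:package}(4). Note that $f$ acts on $HF(L,L)$ by a ring automorphism, so that $f(y_L)$ is invertible if and only if $y_L$ is.
\end{proof}

Our aim is to show that twists away from $L$ are positive.

\subsection{Confining Floer curves}

We need two ways to keep curves in a given region. The first is the usual argument behind local Floer cohomology.

\begin{lemma}\label{lem:local}
Let $f\in\cG(X)$, let $F$ be an open and closed subset of $\Fix(f)$, and let $U$ be a neighbourhood of $F$. Consider small Hamiltonians $P$, and almost complex structures close to a fixed family.

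Let $u$ be a Floer cylinder, or a half-cylinder as above, with one end close to $F$. If the energy of $u$ is small enough, then $u(s,t)\in U$ for all $s$ and all $t\in[0,1]$.
\end{lemma}

\begin{proof}
By the maximum principle, $u$ stays in a fixed compact set. By the mean value inequality, $\sup|\partial_su|$ tends to zero with the energy. Since $P$ is small, Floer's equation shows that $\partial_tu$ is small too.
So each path $u(s,\cdot)$ is short. It joins a point to its image under $f$, and therefore lies close to $\Fix(f)$.
Within our compact set, $F$ has positive distance from the rest of $\Fix(f)$. By continuity in $s$, all the paths lie close to $F$.
\end{proof}

The second is a form of Viterbo's restriction map \cite{Vit,AS,Rit}. Let $W$ be a Zoll domain in $X$. We call a Morse function $H$ on $X$ \emph{adapted} to $W$ if it has slope $1$, equals $r$ on a neighbourhood of $[\frac14,1]\times\partial W$, and satisfies $H>1$ outside $W$.

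\begin{lemma}\label{lem:restriction}
Consider maps $f\in\cG(X)$ such that $f$ and $S_f$ are supported in the interior of $W$. Use Hamiltonians which equal $\delta H$ near $\partial W$ and outside $W$, for small $\delta>0$, and almost complex structures of contact type near $\partial W$.

Then the critical points of $H$ outside $W$ span a subcomplex of the Floer complex of $f$. The quotient is the Floer complex of $f$ on $\widehat W$. The resulting maps
\[
\res\colon HF_X(f)\to HF_{\widehat W}(f)
\]
preserve products and the unit.
\end{lemma}

\begin{proof}
Let $u$ be a curve counted by the differential, the product or the unit, whose output lies in $W$. It suffices to show that all of $u$ lies in $W$. The same will then hold in $\widehat W$, so that the moduli spaces for $X$ and $\widehat W$ agree.

Outside $W$ there is no twisting. There, $u$ solves $(du-X_H\otimes\gamma)^{0,1}=0$ for a one-form $\gamma$ on its domain with $d\gamma\le0$.
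Suppose that $u$ leaves $W$. After enlarging $W$ slightly, we may assume that $u$ is transverse to $\partial W$. Let $Z$ be the preimage of the closure of $X\setminus W$. It does not contain the output. As $H\,d\gamma\le0$ on $Z$, Stokes' theorem gives
\[
E(u|_Z)\le\int_{\partial Z}\bigl(u^*\lambda-H(u)\gamma\bigr)-\sum_x\delta H(x),
\]
where $x$ runs over the inputs outside $W$. The boundary integral is non-positive by the contact type condition; this is the computation of \cite[Lem.\ 7.2]{AS}.
Hence $E(u|_Z)=0$ and $du=X_H\otimes\gamma$ on $Z$. Since $X_H$ is tangent to $\partial W$, this contradicts transversality.

For the product and the unit, regularity may require a small Hamiltonian perturbation. We arrange that $d\gamma<0$ somewhere, by increasing the output slope a little, and support the perturbation there and away from $\partial W$. As $H\ge1$ outside $W$, the inequality persists.
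\end{proof}

\subsection{The model case}

Let $W$ be a Zoll domain, and let $h$ be as in Example \ref{ex:model}. Let $H$ be a Morse function on $\widehat W$ which equals $r$ on a neighbourhood of $\{r\ge\frac14\}$.
For small $\delta>0$, the one-periodic orbits of $h+\delta H$ are the critical points of $H$ and a Morse--Bott family
\[
\Sigma=\{\theta(r)=\delta\}\cong\partial W
\]
of simple Reeb orbits. As in \cite{CFHW}, we perturb by $g\circ R^{-t}$, where $g$ is a small Morse function on $\Sigma$, extended by a cut-off. The Floer complex, which computes $HF_{\widehat W}(\sigma_W)$, then fits into a sequence
\begin{equation}\label{eq:model}
0\to C_\inn\to C_{\widehat W}\to C_\midd\to0 .
\end{equation}
Here $C_\inn$ is spanned by the constant orbits and computes $H^*(W)$. Its inclusion induces the continuation map. The quotient $C_\midd$ is the local Floer complex of $\Sigma$. It is graded by the Morse index of $g$ and computes $H^*(\Sigma)$.

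\begin{lemma}\label{lem:lift}
Every cocycle of degree zero in $C_\midd$ lifts to a cocycle in $C_{\widehat W}$.
\end{lemma}

\begin{proof}
We have to show that the connecting map $\partial\colon H^*(\Sigma)\to H^*(W)$ vanishes on $H^0(\Sigma)$.

Suppose first that $W$ is a disc cotangent bundle with zero section $K$. By Proposition \ref{prop:package}(4), the composition
\[
H^*(W)\to HF_{\widehat W}(\id,1+\delta)\to H^*(K)
\]
is the restriction map, which is an isomorphism. So the first map is injective and $\partial=0$. This is the only case needed for Theorems \ref{main:projective} and \ref{main:discs}.

In general, we use $S^1$-equivariant Floer theory. We switch to the homological notation customary there, in which $H^i(\Sigma)=H_{2n-1-i}(\Sigma)$ and $H^i(W)=H_{2n-i}(W,\partial W)$. We need three standard facts; see \cite{Vit,BO} for the first two and \cite[App.\ B]{KvK} for the third.
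\begin{itemize}
\item The natural map $\iota$ from ordinary to equivariant Floer homology commutes with the connecting maps of the action filtration.
\item The equivariant homology of the constant orbits is $H_*(W,\partial W)\otimes H_*(BS^1)$, and there $\iota(v)=v\otimes[\mathrm{pt}]$. In particular, $\iota$ is injective on $H_*(W,\partial W)$.
\item The equivariant local homology of $\Sigma$ is $H^{S^1}_*(\Sigma)$, and $\iota\colon H_*(\Sigma)\to H^{S^1}_*(\Sigma)$ preserves degrees.
\end{itemize}
Only the local grading near each component of $\Sigma$ enters, so no condition on $c_1(W)$ is needed.

As the circle acts freely on $\Sigma$, we have $H^{S^1}_{2n-1}(\Sigma)=H_{2n-1}(\Sigma/S^1)=0$. So for $z\in H_{2n-1}(\Sigma)$ we get $\iota(\partial z)=\partial^{S^1}(\iota z)=0$, and hence $\partial z=0$.
\end{proof}

\subsection{Positivity of twists}

\begin{proposition}\label{prop:positive}
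Let $\tau$ be a twist on $X$ whose domain $W$ is disjoint from $L$. Then $\tau$ is positive.
\end{proposition}

\begin{proof}
We compare $\tau$ with a small Hamiltonian diffeomorphism which agrees with it near
\[
F=X\setminus\operatorname{int}W_{1/2}.
\]
Note that $\Fix(\tau)=F\sqcup W_{1/4}$ for a fibered twist, and $\Fix(\tau)=F$ for a Dehn twist.

\smallskip\noindent\emph{Step 1: the two complexes.}
For small $\nu>0$, choose a function $k=k(r)$ on $X$ such that
\begin{itemize}
\item $k=0$ on $F$, and $k'=-\vartheta$ for $r\ge\frac12-\nu$;
\item $k'<0$ for $\frac12-2\nu<r<\frac12$;
\item $k$ is a constant $c'>0$ on $W_{1/2-2\nu}$.
\end{itemize}
Since $\vartheta$ vanishes to infinite order at $\frac12$, we can make $k$ as $C^2$-small as we like by decreasing $\nu$. Fix such a small $k$ and put $\tau'=\psi_k^{-1}$. Then $\tau'=\tau$ on the neighbourhood $U=X\setminus W_{1/2-\nu}$ of $F$. Moreover $\Fix(\tau')=F\sqcup W_{1/2-2\nu}$, and $S_{\tau'}$ takes the values $0$ and $c'$ on these two parts.

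Let $H$ be adapted to $W$ and $\tau$-invariant. Let $\delta>0$ be small, and put $\Sigma=\{\vartheta(r)=\delta\}$. This hypersurface lies in $U$ and approaches $F$ as $\delta\to0$. Let $g$ be a much smaller Morse function on $\Sigma$, extended by a cut-off near $\Sigma$. We define the Floer complex $C$ of $\tau$ with the Hamiltonian
\[
P_t=\delta H+g\circ\psi_k^t .
\]
As a vector space,
\[
C=C_\inn\oplus C_\midd\oplus C_\out .
\]
Here $C_\out$ is spanned by the critical points of $H$ outside $W$, and $C_\midd$ by those of $g|_\Sigma$. For a fibered twist, $C_\inn$ is spanned by the critical points of $H$ in $W_{1/4}$. For a Dehn twist, $C_\inn=0$.

We define the Floer complex $C'$ of $\tau'$ with the Hamiltonian $P_t+g'\circ\psi_k^t$. Here $g'$ is a very small function, supported outside $U$, for which
\[
G=k+\delta H+g+g'
\]
is Morse. The substitution $x(t)\mapsto\psi_k^t(x(t))$ identifies $C'$ with the Hamiltonian Floer complex of $G$. We have
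\[
C'=C'_\inn\oplus C_\midd\oplus C_\out ,
\]
where the generators of $C'_\inn$ lie in or close to $W_{1/2-2\nu}$. We choose generic almost complex structures for $C$ and $C'$ which agree on $U$, and are of contact type near $\partial W$.

\smallskip\noindent\emph{Step 2: their common quotient.}
As $\delta\to0$, the actions of the generators of $C_\midd$ and $C_\out$ tend to $0$. By \eqref{eq:gap}, those of $C_\inn$ tend to $c>0$. Likewise, those of $C'_\inn$ tend to $c'>0$.
Hence $C_\inn$ and $C'_\inn$ are subcomplexes. By \eqref{eq:energy}, the functional $\rho_L$ vanishes on both of them, since a half-cylinder would have negative energy.

The differentials and the functionals $\rho_L$ on the two quotients count curves whose energy tends to zero with $\delta$. By Lemma \ref{lem:local}, these curves lie in $U$, where the data for $\tau$ and $\tau'$ coincide. Thus
\begin{equation}\label{eq:quotients}
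C/C_\inn=C'/C'_\inn
\end{equation}
as complexes, compatibly with $\rho_L$.

The function $G$ is $C^2$-small on the compact set containing all curves. So the curves defining the differential and the unit of $C'$ have small energy and are homotopically trivial. Consequently $C'$ is graded by the Morse index of $G$, and the unit of $H^*(X)$ is represented by a cocycle
\[
e'=e'_\inn+e_\midd+e_\out
\]
of degree zero. It satisfies $\rho_L(e')=1$. By \eqref{eq:quotients}, we obtain in $C$ that
\begin{equation}\label{eq:almost}
d(e_\midd+e_\out)\in C_\inn\qquad\text{and}\qquad\rho_L(e_\midd+e_\out)=1 .
\end{equation}
For a Dehn twist, this finishes the proof.

\smallskip\noindent\emph{Step 3: correcting the cochain.}
Let $\tau=\sigma_W$. By Lemma \ref{lem:restriction}, $C_\out$ is a subcomplex of $C$, and the quotient is the Floer complex of $\sigma_W$ on $\widehat W$. The substitution of Example \ref{ex:model} turns $P_t$ into $h+\delta H+g\circ R^{-t}$. So $C/C_\out$ is the complex $C_{\widehat W}$ of \eqref{eq:model}.

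By \eqref{eq:almost}, $e_\midd$ is a cocycle in the quotient $C_\midd$. It has degree zero there: since $k''>0$ along $\Sigma$, the Morse indices of $G$ and $g|_\Sigma$ agree. Lemma \ref{lem:lift} provides $z\in C_\inn$ with $d(z+e_\midd)\in C_\out$. Put
\[
x=z+e_\midd+e_\out .
\]
Then $dx\in C_\out$, because $C_\out$ is a subcomplex. Also $dx\in C_\inn$, by \eqref{eq:almost} and because $C_\inn$ is a subcomplex. Hence $dx=0$. As $\rho_L(z)=0$, we have $\rho_L(x)=1$.
\end{proof}

For Theorem \ref{main:discs}, we also need to control the class inside $W$.

\begin{proposition}\label{prop:nilpotent}
Let $W$ be a Zoll domain in $X$ disjoint from $L$. Let $K$ be a closed connected exact Lagrangian in the interior of $W_{1/4}$. Then there is a class $x\in HF(\sigma_W)$ with $\rho_L(x)=1$ and $\rho_K(x)=0$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Let $e$ be a cocycle of the subcomplex $C_\inn$ which represents $1\in H^*(W)$. Then $\rho_L(e)=0$.

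By \eqref{eq:gap} and \eqref{eq:energy}, the half-cylinders computing $\rho_K(e)$ have small energy. By Lemma \ref{lem:local} they stay near $W_{1/4}$, so we may count them in $\widehat W$. There, $e$ is the image of the unit under the continuation map, and $h$ vanishes near $K$. Hence $\rho_K(e)=1$ by Proposition \ref{prop:package}(4).

So if $x$ is the class from Proposition \ref{prop:positive}, one of $x$ and $x+e$ is as required.
\end{proof}

\section{Back from Floer classes to twists}

In contrast to the twists themselves, their inverses are rarely positive.

\begin{proposition}\label{prop:vanishing}
Let $L\subset X$ be as before, and let $W$ be a Zoll domain in $X$ disjoint from $L$. If $\sigma_W^{-1}$ is positive, then $SH(W)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:positive} and the assumption, there are $x\in HF(\sigma_W)$ and $y\in HF(\sigma_W^{-1})$ with $\rho_L(x)=\rho_L(y)=1$.
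Their product lies in $HF(\id)=H^*(X)$ and satisfies $\rho_L(xy)=1$. Since $X$ is connected, the degree zero part of $xy$ is $1$. So $xy$ is a unit.
By Lemma \ref{lem:restriction}, $\res(x)\res(y)$ is a unit of $H^*(\widehat W)$.

Using Example \ref{ex:model}, we regard
\[
\res(x)\in HF_{\widehat W}(\id,1+\eps)\qquad\text{and}\qquad\res(y)\in HF_{\widehat W}(\id,-1+\eps).
\]
Let $\bar x$ and $\bar y$ be their images in $SH(W)$. Then $\bar x\bar y$ is a unit, so $\bar y$ has a left inverse.

On the other hand, $\res(y)$ lives at a negative slope. Its way to $SH(W)$ passes through
\[
HF_{\widehat W}(\id,-\eps)=H^*_c(\widehat W)\to H^*(\widehat W)\to SH(W).
\]
The image of the first map consists of sums of classes of positive degree, and the second map is a ring homomorphism. So $\bar y$ is nilpotent. A ring with a left invertible nilpotent element is zero.
\end{proof}

We can now prove Theorem \ref{main:fibered}.

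\begin{theorem}\label{thm:main}
Let $\tau_1,\ldots,\tau_m$ be twists on a Liouville manifold $M$, with domains $W_1,\ldots,W_m$. If $\tau_1\cdots\tau_m$ is trivial in $\pi_0\Symp_c(M)$, then $SH(W_i)=0$ for all $i$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hamiltonian}, there is a compactly supported Hamiltonian isotopy from $\id$ to $\tau_1\cdots\tau_m$. Choose a Liouville domain $M_0\subset M$ whose interior contains all $W_i$ and the support of this Hamiltonian.
Join $M_0$ to a disc cotangent bundle of $S^n$ by a Weinstein one-handle. Let $X$ be the completion and $L\subset X$ the zero section.
The twists and the isotopy extend to $X$ by the identity outside $M_0$.

By Proposition \ref{prop:positive}, all $\tau_i$ are positive. Conjugating the relation, we see that $\tau_i^{-1}$ is Hamiltonian isotopic to
\[
\tau_{i+1}\cdots\tau_m\,\tau_1\cdots\tau_{i-1},
\]
with support in $M_0$. So $\tau_i^{-1}$ is positive by Lemma \ref{lem:monoid}. (For $m=1$, note that the identity is positive.)
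As $\sigma_{W_i}^{-1}$ equals $\tau_i^{-1}$ or $\tau_i^{-2}$, it is positive as well. Now apply Proposition \ref{prop:vanishing}.
\end{proof}

\begin{corollary}\label{cor:projective}
A non-empty product of Dehn twists and projective twists on a Liouville manifold $M$ has infinite order in $\pi_0\Symp_c(M)$.
\end{corollary}

\begin{proof}
Each domain $W_i$ contains a closed exact Lagrangian $K_i$. By Proposition \ref{prop:package}(4), there is a unital ring homomorphism $SH(W_i)\to H^*(K_i)$, so $SH(W_i)\neq0$. Apply Theorem \ref{thm:main} to the positive powers of the product.
\end{proof}

\begin{remark}
Write $[f]\le[g]$ if $f^{-1}g$ is isotopic to a possibly empty product of Dehn twists and projective twists. Since conjugates of such twists are again such twists, this relation is invariant under left and right multiplication. Corollary \ref{cor:projective} says that it is a partial order on $\pi_0\Symp_c(M)$.
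\end{remark}

\begin{remark}
Positive relations among fibered twists do exist. If $W$ is a standard ball, then $r$ is smooth at the origin, and $\sigma_W$ is generated by the compactly supported Hamiltonian $-\int_r^1\theta(s)\,ds$.
The compact support of the isotopy cannot be dropped either, as Example \ref{ex:model} shows.
\end{remark}

\section{Twists acting on Lagrangian discs}

A \emph{conical Lagrangian disc} in $M$ is the completion of a Lagrangian disc with Legendrian boundary in a Liouville domain whose completion is $M$.

\begin{theorem}\label{thm:discs}
Let $\phi=\tau_1\cdots\tau_m$ be a product of twists on $M$, with domains $W_1,\ldots,W_m$. Let $T$ be a conical Lagrangian disc such that $\phi(T)$ is Lagrangian isotopic to $T$ with compact support.
Then $HF(K,T)=0$ for every closed connected exact Lagrangian $K$ contained in one of the $W_j$.
\end{theorem}

\begin{proof}
As $H^1_c(T;\IR)=0$, the isotopy is induced by a compactly supported Hamiltonian. Choose a large Liouville domain $M_0\subset M$ containing its support and all $W_i$.
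Attach a Weinstein $n$-handle along the Legendrian sphere $T\cap\partial M_0$. This closes up $T\cap M_0$ to an exact Lagrangian $N$. Then attach a second handle along the boundary of the cocore of the first one. This closes up the cocore to an exact Lagrangian $L$. Let $X$ be the completion.

By construction, $L$ is disjoint from $M_0$ and meets $N$ transversely in one point. By the maximum principle, $HF(K,N)=HF(K,T)$. By assumption, $\phi N\cong N$.

For every $f\in\cG(X)$ supported in $M_0$, the space $HF(L,fN)$ is one-dimensional. Call a morphism between two Lagrangians of the form $fN$ \emph{visible} if it induces a non-zero map on $HF(L,-)$. Isomorphisms are visible. Visibility is preserved by composition and by applying maps supported in $M_0$. We make two observations.
\begin{enumerate}
\item[(a)] If $x\in HF(f)$ satisfies $\rho_L(x)=1$, then $x_N$ is visible. Indeed, for the generator $p$ of $HF(L,N)$ we have $x_N\circ p=f(p)\circ x_L$, and $x_L$ is invertible.
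\item[(b)] If $u\colon fN\to gN$ and $v\colon gN\to fN$ are visible, then both are isomorphisms. Indeed, $v\circ u$ and $u\circ v$ are not nilpotent, and every element of $H^*(N)$ is nilpotent or invertible.
\end{enumerate}

Let $x_i\in HF(\tau_i)$ be the classes from Proposition \ref{prop:positive}. By (a), the morphisms $\tau_1\cdots\tau_{i-1}\bigl((x_i)_N\bigr)$ form a cycle of visible morphisms
\[
N\to\tau_1N\to\tau_1\tau_2N\to\cdots\to\phi N\cong N .
\]
By (b), all of them are isomorphisms. Hence $\tau_iN\cong N$ for every $i$.

Now let $K\subset W_j$ and $\sigma=\sigma_{W_j}$. Since $\sigma$ is $\tau_j$ or $\tau_j^2$, we have $\sigma N\cong N$. The Liouville flow of $W_j$ moves $K$ through exact Lagrangians, so we may assume that $K$ lies in the interior of $(W_j)_{1/4}$.
Let $x\in HF(\sigma)$ be the class from Proposition \ref{prop:nilpotent}. Then $x_N$ is an isomorphism by (a) and (b), whereas $x_K$ is nilpotent. For all $u\in HF(K,N)$ we have
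\[
x_N\circ u=\sigma(u)\circ x_K .
\]
As $u$ varies, the left hand side runs through all of $HF(K,\sigma N)$. So composition with $x_K$ is a surjective and nilpotent endomorphism of this space. It follows that $HF(K,N)\cong HF(K,\sigma N)=0$.
\end{proof}

\begin{corollary}\label{cor:cocore}
Let $\phi$ be a non-empty product of Dehn twists and projective twists on a Weinstein manifold $M$. Then there is a cocore $T$ of a critical handle such that $\phi(T)$ is not Lagrangian isotopic to $T$ with compact support.
\end{corollary}

\begin{proof}
The cocores of the critical handles generate the wrapped Fukaya category of $M$, by \cite{CDGG,GPS}. Let $K$ be one of the spheres or projective spaces. It is a non-zero object of this category, so it has non-zero morphisms to some cocore $T$. As $K$ is closed, this means $HF(K,T)\neq0$. Apply Theorem \ref{thm:discs}.
\end{proof}

\section{Further questions and some guesses}

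We used the freeness of the Reeb circle action to obtain a single Morse--Bott family $\Sigma$, and again in Lemma \ref{lem:lift}. A boundary twist can be defined as soon as the Reeb flow is periodic.

\begin{question}
Does Theorem \ref{thm:main} hold if the Reeb flows are allowed to have exceptional orbits?
\end{question}

The shorter orbits contribute further generators to $C_\inn$, and so further obstructions to completing the cochain \eqref{eq:almost}. We see no general reason why these should vanish.

Positivity plays the role that the right-veering property plays on surfaces. By \cite{HKM}, the monodromy of any open book of a tight contact three-manifold is right-veering.

\begin{question}
Suppose that the open book with page $M_0$ and monodromy $f$ has a Liouville filling. Is $f$ positive on the manifold $X$ from the proof of Theorem \ref{thm:main}?
\end{question}

We would guess so, with the class given by a count of holomorphic planes in the filling. By Proposition \ref{prop:vanishing}, it would follow that a non-empty product of left-handed Dehn twists and projective twists is never the monodromy of a Liouville fillable open book.

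Lastly, Corollary \ref{cor:cocore} relies on the Weinstein structure to supply discs. On a general Liouville manifold, we do not know whether a product as in Theorem \ref{main:projective} always moves a Lagrangian submanifold.

\begin{thebibliography}{CFHW}

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem[BGZ]{BGZ} K. Barth, H. Geiges and K. Zehmisch, \emph{The diffeomorphism type of symplectic fillings}, J. Symplectic Geom. 17 (2019).

\bibitem[BNS]{BNS} J. Baldwin, Y. Ni and S. Sivek, \emph{Floer homology and right-veering monodromy}, arXiv:2204.04093.

\bibitem[BO]{BO} F. Bourgeois and A. Oancea, \emph{The Gysin exact sequence for $S^1$-equivariant symplectic homology}, J. Topol. Anal. 5 (2013).

\bibitem[CDGG]{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

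\bibitem[CDvK]{CDvK} R. Chiang, F. Ding and O. van Koert, \emph{Open books for Boothby--Wang bundles, fibered Dehn twists and the mean Euler characteristic}, J. Symplectic Geom. 12 (2014).

\bibitem[CFHW]{CFHW} K. Cieliebak, A. Floer, H. Hofer and K. Wysocki, \emph{Applications of symplectic homology II: Stability of the action spectrum}, Math. Z. 223 (1996).

\bibitem[CHK]{CHK} D. Cant, J. Hedicke and E. Kilgore, \emph{Extensible positive loops and vanishing of symplectic cohomology}, arXiv:2311.18267.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).

\bibitem[KvK]{KvK} M. Kwon and O. van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016).

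\bibitem[MW]{MW} C.Y. Mak and W. Wu, \emph{Dehn twist exact sequences through Lagrangian cobordism}, Compos. Math. 154 (2018).

\bibitem[Rit]{Rit} A. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).

\bibitem[Sei00]{Sei00} P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000).

\bibitem[Sei01]{Sei01} P. Seidel, \emph{More about vanishing cycles and mutation}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem[Sei08]{Sei08} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, in: Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008.

\bibitem[Ton]{Ton} D. Tonkonog, \emph{From symplectic cohomology to Lagrangian enumerative geometry}, Adv. Math. 352 (2019).

\bibitem[Tor]{Tor} B.C. Torricelli, \emph{Projective twists and the Hopf correspondence}, arXiv:2006.12170.

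\bibitem[Ulj]{Ulj} I. Uljarevi\'c, \emph{Floer homology of automorphisms of Liouville domains}, J. Symplectic Geom. 15 (2017).

\bibitem[Vit]{Vit} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).

\bibitem[WW]{WW} K. Wehrheim and C. Woodward, \emph{Exact triangle for fibered Dehn twists}, Res. Math. Sci. 3 (2016).

\end{thebibliography}

\end{document}
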